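# A direct sorting proof of the pattern criterion for spherical permutations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hodges and Yong defined spherical permutations by a condition on reduced words, and conjectured that they are the permutations avoiding 21 patterns of length five. Gaetz proved this, using theorems of Gao–Hodges–Yong and Tenner. We give a short proof straight from the definition. It uses only adjacent swaps and inversions, and relies on no cited result.

## 1. The theorem and earlier work

Let $s_i=(i\ \ i+1)\in S_n$, and let $J(w)=\{s_i : w^{-1}(i)>w^{-1}(i+1)\}$ be the left descent set of $w\in S_n$. For a set $C$ of generators, $w_0(C)$ is the longest element of the subgroup they generate.

**Definition** (Hodges–Yong [5]). A permutation $w$ is *spherical* if it has a reduced word in which

- **(S.1)** each $s_i\notin J(w)$ occurs at most once, and
- **(S.2)** for each connected component $C$ of $J(w)$ in the Dynkin diagram, the letters of $C$ occur at most $\ell(w_0(C))+|C|$ times in total.

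**Theorem** (conjectured in [5], proved by Gaetz [2, Theorem 1.4]). *A permutation is spherical if and only if it avoids every pattern in*

$$
\begin{aligned}
P=\{&24531,\ 25314,\ 25341,\ 34512,\ 34521,\ 35412,\ 35421,\\
&42531,\ 45123,\ 45213,\ 45231,\ 45312,\ 52314,\ 52341,\\
&53124,\ 53142,\ 53412,\ 53421,\ 54123,\ 54213,\ 54231\}.
\end{aligned}
$$

Gao, Hodges and Yong [3] showed that spherical permutations index the maximally spherical Schubert varieties in $GL_n/B$. That geometric classification was later extended to other Lie types [1, 4] and to partial flag varieties [6].

### The known proof

The only earlier proof of the Theorem that I know has three layers.

1. Tenner [7] proved that a permutation is *Boolean*, meaning a product of distinct generators, if and only if it avoids $321$ and $3412$.
2. Gao, Hodges and Yong [3, §2] proved that $w$ is spherical if and only if $w_0(J(w))\,w$ is Boolean. Using supports of roots and the exchange property, they rewrite a word satisfying (S.1) and (S.2) so that it begins with a word for $w_0(J(w))$. They then combine Tenner's theorem with a count of the remaining letters.
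3. Gaetz [2] restated this criterion in terms of "divisible pairs" of permutations. He found a pattern by taking the first position of divisibility, applying Ehresmann's criterion for Bruhat order, and carrying out a nested case analysis.

### What is new

The contribution of this paper is a proof that replaces all three layers by three short lemmas.

- Lemma 1 is an inversion count that applies to *any* reduced word. This removes the rewriting step and the root systems.
- Lemma 2 constructs the required word directly, without appeal to Tenner's theorem.
- Lemma 3 extracts a pattern from *any* of the obstructions defined below, by inspecting the entries at one or two ascents. This removes divisible pairs, Bruhat order and all minimal choices.

Some ideas are borrowed. The division of $P$ into two families, and their description by inequalities, are due to Gaetz [2, §4]. The factorization $w=w_0(J(w))\,u$ behind Lemma 2 comes from [3]. So does the idea that a $3412$ should violate (S.1) while a $321$ should overload a middle block. Lemma 2 also reproves the standard fact that entries move in only one direction when a $321$-avoiding permutation is sorted. Patterns with dividers, like our obstructions, appear in [6].

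## 2. Restating the two conditions

Throughout, $x=w^{-1}$, written in one-line notation as $x_1\dots x_n$.

### Reduced words as sortings

*Gap* $i$ is the space between positions $i$ and $i+1$. Right multiplication by $s_i$ swaps the two entries beside gap $i$. So $w=s_{i_1}\cdots s_{i_k}$ means that swaps at gaps $i_1,\dots,i_k$, in that order, turn $x$ into $12\dots n$.

An *inversion* is a pair of entries with the larger one on the left. A swap changes the relative order of just one pair, and every unsorted sequence has an adjacent inversion. Hence the word is reduced exactly when every swap removes an inversion. We call such a sequence of swaps a *sorting* of $x$. It swaps each inverted pair once, and swaps no other pair.

Put a *wall* in each gap $i$ with $x_i<x_{i+1}$, that is, with $s_i\notin J(w)$. The walls stay fixed while the entries move. They divide the positions into intervals, which we call *rooms*, and $x$ is decreasing in each room. The gaps inside a room of size $m\ge2$ form a component $C$ of $J(w)$, with $|C|=m-1$ and $\ell(w_0(C))=\binom m2$. Thus $w$ is spherical if and only if $x$ has a sorting with

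- **(S.1)** at most one swap at each wall, and
- **(S.2)** at most $\binom m2+m-1$ swaps inside each room of size $m$.

### The patterns

Say that a sequence $z_1z_2z_3z_4z_5$ of distinct numbers has

- **type A** if $\min(z_1,z_2)>\max(z_4,z_5)$ and $z_2z_3z_4$ has an ascent;
- **type B** if $z_1>z_3>z_5$ and each of $z_1z_2z_3$ and $z_3z_4z_5$ has an ascent.

The table lists all such $z\in S_5$, according to where the required ascents occur.

| Type | Ascents | $z$ | $z^{-1}$, in the same order |
|---|---|---|---|
| A | $z_2<z_3$ | 34512, 34521, 43512, 43521, 53412, 53421 | 45123, 54123, 45213, 54213, 45231, 54231 |
| A | $z_3<z_4$ | 45123, 54123, 45132, 54132, 45231, 54231 | 34512, 34521, 35412, 35421, 53412, 53421 |
| B | $z_1<z_2,\ z_3<z_4$ | 34251, 35241, 45231 | 53124, 53142, 53412 |
| B | $z_1<z_2,\ z_4<z_5$ | 45312 | 45312 |
| B | $z_2<z_3,\ z_3<z_4$ | 41352, 42351, 51342, 52341 | 25314, 52314, 25341, 52341 |
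| B | $z_2<z_3,\ z_4<z_5$ | 51423, 52413, 53412 | 24531, 42531, 45231 |

The last column is exactly $P$, with $45231$ and $53412$ listed twice. Since $w$ contains $z^{-1}$ exactly when $x$ contains $z$, we conclude:

> $w$ avoids $P$ if and only if $x$ has no subsequence of type A or B.

## 3. The proof

We compare both conditions with the absence of two kinds of *obstruction* in $x$.

- An **A-obstruction** is a subsequence $a\,b\,c\,d$ with $\min(a,b)>\max(c,d)$ and a wall between $b$ and $c$.
- A **B-obstruction** is a subsequence $a\,b\,c$ with $a>b>c$ whose entries lie in three different rooms.

**Lemma 1.** *If $w$ is spherical, then $x$ has no obstruction.*

*Proof.* Take a sorting that satisfies (S.1) and (S.2). By (S.1), at most one entry crosses a given wall in each direction.

Given an A-obstruction, one of $a,b$ stays to the left of its wall and one of $c,d$ stays to the right. These two entries are never put in order, a contradiction.

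Given a B-obstruction $a\,b\,c$, let $R$ be the room of $b$, and let $m$ be its size. Mark $a$, $c$ and the $m$ entries that start in $R$.

The entry $a$ must cross the left wall of $R$, since otherwise both $b$ and $c$ would have to cross it. So the only swap at this wall moves $a$ to the right, and there is never more than one marked entry to the left of $R$. Likewise $c$ must cross the right wall, and there is never more than one marked entry to the right of $R$. Hence every swap of two marked entries takes place inside $R$ or at one of its two walls.

Now count inversions of $x$ among the marked entries. There are $\binom m2$ within $R$, and three among $a,b,c$. Each of the $m-1$ entries $t\ne b$ of $R$ gives another, namely $(a,t)$ if $t<b$ and $(t,c)$ if $t>b$. This makes at least $\binom m2+m+2$. At most two of these pairs are swapped at the walls, so at least $\binom m2+m$ are swapped inside $R$. This contradicts (S.2). ∎

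**Lemma 2.** *If $x$ has no obstruction, then $w$ is spherical.*

*Proof.* Sort $x$ in two stages. First sort each room, using $\binom m2$ swaps in a room of size $m$, and call the result $y$. Then apply any sorting of $y$. We show that the second stage uses each gap at most once, which gives (S.1) and (S.2). Note that $y$ is increasing in each room, and that every entry lies in the same room in $y$ as in $x$.

Suppose an entry $b$ moves both left and right in the second stage. Then it is swapped with some $a>b$ and with some $c<b$, so $a\,b\,c$ is a decreasing subsequence of $y$. Its entries lie in three different rooms, so they form a B-obstruction in $x$. Hence no entry changes direction.

Suppose the second stage uses gap $g$ twice. Since no entry turns back, two different entries start to its left and finish to its right, and two others do the opposite. An entry finishes in the position equal to its value, so $y$ has a subsequence $a\,b\,c\,d$ with $a,b>g\ge c,d$. Since $b>c$, there is a wall between $b$ and $c$. This wall has $a,b$ on its left and $c,d$ on its right in $x$ as well. So $x$ has an A-obstruction, a contradiction. ∎

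**Lemma 3.** *The permutation $x$ has an obstruction if and only if it has a subsequence of type A or B.*

*Proof.* A subsequence with an ascent cannot lie in one room, so there is a wall between its ends. Hence $z_1z_2z_4z_5$ is an A-obstruction if $z$ has type A, and $z_1z_3z_5$ is a B-obstruction if $z$ has type B.

Conversely, let $a\,b\,c$ be a B-obstruction. Let $p<q$ be the entries beside a wall between $a$ and $b$, and let $r<t$ be the entries beside a wall between $b$ and $c$. These may coincide with some of $a,b,c$. Take the two subsequences

$$
\begin{cases} a\,p\,b & \text{if } p<b,\\ p\,q\,b & \text{if } p>b,\end{cases}
\qquad\text{and}\qquad
\begin{cases} b\,t\,c & \text{if } t>b,\\ b\,r\,t & \text{if } t<b.\end{cases}
$$

In every case the triple has distinct entries, has an ascent, and starts higher than it ends. Joined at $b$, the two triples form a subsequence of type B.

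Now let $a\,b\,c\,d$ be an A-obstruction, and let $p<q$ be the entries beside a wall between $b$ and $c$.

- If $p<c$, then $p\neq b$, and $a\,b\,p\,c\,d$ has type A.
- If $q>b$, then $q\neq c$, and $a\,b\,q\,c\,d$ has type A.

Otherwise $c<p<q<b$, so $a\,b\,p\,q\,c\,d$ is a subsequence of six distinct entries.

- If $q<a$, then $a\,b\,p\,q\,c$ has type A.
- If $d<c$, then $b\,p\,q\,c\,d$ has type A.
- If neither holds, then $b>q>a>d$ and $c<d$, so $b\,p\,q\,c\,d$ has type B. ∎

**Proof of the Theorem.** By Lemmas 1 and 2, $w$ is spherical if and only if $x$ has no obstruction. By Lemma 3, this holds if and only if $x$ has no subsequence of type A or B. By Section 2, that means $w$ avoids $P$. ∎

**Remark.** The argument also reproves the combinatorial theorem of Gao–Hodges–Yong [3, Theorem 1.3] in full. For $I\subseteq J(w)$, call $w$ *$I$-spherical* if the Definition holds with $I$ in place of $J(w)$. Put walls in the gaps $i$ with $s_i\notin I$. Lemmas 1 and 2 still hold, because they use only that $x$ is decreasing in each room. The second stage in Lemma 2 is an arbitrary reduced word for $y^{-1}=w_0(I)\,w$. Hence $w$ is $I$-spherical if and only if $w_0(I)\,w$ is Boolean.

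## References

Theorem and section numbers for [2] and [3] refer to their April 2021 arXiv versions.

1. M. B. Can and P. Saha, *Applications of homogeneous fiber bundles to the Schubert varieties*, Geom. Dedicata 217 (2023), article 103.
2. C. Gaetz, *Spherical Schubert varieties and pattern avoidance*, Selecta Math. (N.S.) 28 (2022); arXiv:2104.03264.
3. Y. Gao, R. Hodges and A. Yong, *Classification of Levi-spherical Schubert varieties*, Selecta Math. (N.S.) 29 (2023); arXiv:2104.10101.
4. Y. Gao, R. Hodges and A. Yong, *Levi-spherical Schubert varieties*, Adv. Math. 439 (2024), article 109486; arXiv:2305.00555.
5. R. Hodges and A. Yong, *Coxeter combinatorics and spherical Schubert geometry*, J. Lie Theory 32 (2022); arXiv:2007.09238.
6. J. Min, *Spherical Schubert varieties in $GL_n/P$*, arXiv:2611.00321 (2026).
7. B. E. Tenner, *Pattern avoidance and the Bruhat order*, J. Combin. Theory Ser. A 114 (2007), 888–905; arXiv:math/0604322.
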